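\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hJ}{\widehat{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Piecewise affine models with arbitrary slopes]
{Quasi-symmetric conjugacy to piecewise affine maps with arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E05}
\keywords{Interval maps, piecewise affine maps, quasi-symmetric conjugacy, doubling measures}

\begin{document}

\begin{abstract}
Call a piecewise affine interval map tame if its recurrent break points are turning points. We prove that a $C^3$ multimodal map with non-flat critical points is quasi-symmetrically conjugate to a tame map if and only if it has no recurrent critical point and no neutral periodic point. Li proved this for models of constant slope, assuming topological exactness and that all periodic points are repelling. We remove these three hypotheses. We also extend his doubling criterion from the maximal entropy measure to all measures with an expanding H\"older Jacobian.
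\end{abstract}

\maketitle

\section{Introduction}

A change of coordinates can often turn the critical points of a smooth interval map into corners and make the map piecewise affine. We study when this can be done with bounded distortion of relative lengths.

Let $I=[0,1]$. A homeomorphism $h$ of $I$ is \emph{quasi-symmetric} if the ratio $|h(J)|/|h(J')|$ is bounded over all adjacent intervals $J,J'$ of equal length. A continuous map of $I$ to itself is \emph{multimodal} if it is not injective and has finitely many \emph{laps}, that is, maximal intervals of strict monotonicity, which cover $I$. The common endpoints of laps are its \emph{turning points}.

Let $\sA$ be the class of $C^3$ multimodal maps with non-flat critical points. Thus $f\in\sA$ is $C^1$, it is $C^3$ off the set $\Crit(f)$ of zeros of $Df$, and near each $c\in\Crit(f)$ we have $|\phi_2\circ f|=|\phi_1|^{\ell_c}$, where $\ell_c>1$ and $\phi_1,\phi_2$ are $C^3$ diffeomorphisms vanishing at $c$ and $f(c)$. A point $x$ is \emph{recurrent} if $x\in\omega(x)$; this includes periodic points. A point $p$ of period $n$ is \emph{neutral} if $|Df^n(p)|=1$.

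A \emph{piecewise affine map} is a multimodal map which is locally affine except at finitely many \emph{break points}. Its slopes are arbitrary non-zero numbers. We call it \emph{tame} if each recurrent break point is a turning point. Every map that is affine on its laps is tame. In particular, maps of constant slope and skew tent maps are tame.

Our main result is the following.

\begin{theorem}\label{t:main}
For every $f\in\sA$ the following statements are equivalent.
\begin{enumerate}[(1)]
\item $f$ has no recurrent critical point and no neutral periodic point;
\item $f$ is quasi-symmetrically conjugate to a piecewise affine map without recurrent break points;
\item $f$ is quasi-symmetrically conjugate to a tame piecewise affine map.
\end{enumerate}
If they hold, then $f$ is quasi-symmetrically conjugate to every tame piecewise affine map to which it is topologically conjugate.
\end{theorem}

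We do not know whether the word ``tame'' can be deleted from (3). For unrestricted models we prove the next theorem. We say that $f$ has \emph{exponential shrinking} if there are $C,\delta>0$ and $\lambda>1$ such that the components of $f^{-n}(V)$ have length at most $C\lambda^{-n}$ for all intervals $V$ with $|V|\le\delta$.

\begin{theorem}\label{t:general}
Let $h$ be a quasi-symmetric conjugacy from $f\in\sA$ to any piecewise affine map $g$. Then:
\begin{enumerate}[(a)]
\item $f$ has no neutral periodic point and no periodic critical point;
\item if $f$ is topologically exact, then it has exponential shrinking;
\item for each recurrent $c\in\Crit(f)$ there is a recurrent break point $s$ of $g$ with $s\notin h(\Crit(f))$ and $\omega(s)=h(\omega(c))$.
\end{enumerate}
\end{theorem}

Here $f$ is \emph{topologically exact} if every interval is mapped onto $I$ by some iterate. A measure $\mu$ has \emph{Jacobian} $e^\psi$ if $\mu(f(E))=\int_E e^\psi\,d\mu$ whenever $f$ is injective on $E$. It is \emph{doubling} if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in I$ and $r>0$.

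\begin{theorem}\label{t:doubling}
Let $f\in\sA$ be topologically exact, and let $\mu$ be a non-atomic probability measure with Jacobian $e^\psi$, where $\psi>0$ is H\"older continuous. Then $\mu$ is doubling if and only if $f$ satisfies statement \textup{(1)} of Theorem~\ref{t:main}.
\end{theorem}

The closest earlier result is due to Li~\cite{Li}. He considered topologically exact maps in $\sA$ whose periodic points are all repelling. For these he showed that non-recurrence of the critical points is equivalent to the doubling property of the maximal entropy measure, and to quasi-symmetry of the conjugacy with Parry's model of constant slope~\cite{Par}. This answered a question of Bruin~\cite{Bru} about tent maps. The analogous doubling criterion for rational maps is due to Rivera-Letelier~\cite{Riv}.

Theorem~\ref{t:main} allows attracting cycles and renormalizations, so a model of constant slope need not exist. For topologically exact maps it shows that changing the slopes of the laps never helps. In particular, the answer to Bruin's question is also negative for skew tent maps. The general rigidity theorem of Clark and van Strien~\cite{CvS} requires equal critical orders, so it does not apply here.

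As in~\cite{Riv,Li}, we exclude recurrence by pulling back a pair of nested intervals through many critical points. We replace the nice couples used there by a pull-back of minimal length. The main new difficulty is that the model is no longer expanding by assumption. Expansion of piecewise affine maps without periodic attractors was conjectured by Galeeva, Martens and Tresser~\cite{GMT}; see also~\cite{MT,Hom}. We need expansion only for maps quasi-symmetrically conjugate to a smooth one, and we prove it in \S\ref{s:expansion} by comparing the gaps of a random finite set with those of its image. The idea of using the gaps of a finite set goes back to the work of Martens and Tresser~\cite{MT} on periodic orbits.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:general}]
Part (a) of Theorem~\ref{t:general} is contained in Proposition~\ref{p:expansion}. Part (b) follows from the same proposition, applied to a point with a dense orbit, since $h^{-1}$ is H\"older continuous. Part (c) is Proposition~\ref{p:recurrence}.

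In Theorem~\ref{t:main}, $(1)\Rightarrow(2)$ follows from Propositions~\ref{p:model} and~\ref{p:qs}, and $(2)\Rightarrow(3)$ is trivial. The turning points of a model correspond to critical points of $f$, so Theorem~\ref{t:general} gives $(3)\Rightarrow(1)$. For the same reason, under (1) a tame model has no recurrent break point. Hence the last assertion follows from Proposition~\ref{p:qs}.
\end{proof}

Theorem~\ref{t:doubling} is proved in \S\ref{ss:doubling}.

\subsection{Notations}
A conjugacy $h$ from $f$ to $g$ satisfies $h\circ f=g\circ h$. A \emph{pull-back} of $V$ by $f^n$ is a component of $f^{-n}(V)$. An interval $J$ is \emph{$\tau$-well inside} $T$ if both components of $T\setminus J$ have length at least $\tau|J|$. We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$. Let $\ell_{\min}$ and $\ell_{\max}$ be the extreme values of $\ell_c$.

We use three elementary estimates. By non-flatness, for intervals $A\subset B$,
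\begin{equation}\label{e:nonflat}
C^{-1}\Bigl(\frac{|A|}{|B|}\Bigr)^{\ell_{\max}}\le\frac{|f(A)|}{|f(B)|}\le C\,\frac{|A|}{|B|}.
\end{equation}
If $A$ contains a critical point, the upper bound improves to $C(|A|/|B|)^{\ell_{\min}}$. If $h$ is quasi-symmetric, there is $\alpha\in(0,1)$ such that
\begin{equation}\label{e:qs}
C^{-1}\Bigl(\frac{|A|}{|B|}\Bigr)^{1/\alpha}\le\frac{|h^{\pm1}(A)|}{|h^{\pm1}(B)|}\le C\Bigl(\frac{|A|}{|B|}\Bigr)^{\alpha}.
\end{equation}
Finally, let $g$ be piecewise affine, and suppose that at most $N$ of the intervals $T,\dots,g^{n-1}(T)$ contain a break point. Then $g^n|T$ has boundedly many affine pieces, with comparable slopes. So there is $D>0$ such that
\begin{equation}\label{e:affine}
|g^n(A)|\asymp D|A|\quad\text{for all intervals }A\subset T,
\end{equation}
with constants depending only on $g$ and $N$.

\section{Non-recurrence and piecewise affine models}

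In this section we construct the model.

\begin{proposition}\label{p:model}
If $f\in\sA$ satisfies statement \textup{(1)} of Theorem~\ref{t:main}, then it is topologically conjugate to a piecewise affine map without recurrent break points.
\end{proposition}

\subsection{Preliminaries}
Every $f\in\sA$ extends to a map of the same class on a larger interval, preserving its boundary. Thus the following known results apply to it. A \emph{transitive cycle} is an invariant finite union of disjoint closed intervals on which $f$ has a dense orbit.

\begin{lemma}\label{l:facts}
Let $f\in\sA$.
\begin{enumerate}[(i)]
\item \textup{(\cite{MMS}, \cite[Chapter IV]{dMvS})} If all iterates of $f$ are injective on an interval $W$, or if $\inf_n|f^n(W)|=0$, then each point of $W$ is asymptotic to a periodic orbit.
\item \textup{(\cite{MMS}, \cite[Chapter IV]{dMvS})} There is $\rho>1$ such that $|Df^n(p)|\ge\rho$ for every periodic point $p$ whose minimal period $n$ is large enough.
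\item \textup{(Koebe principle, \cite[Chapter IV]{dMvS})} Let $J\subset T$, let $f^n|T$ be a diffeomorphism, and let $f^n(J)$ be $\tau$-well inside $f^n(T)$. Suppose that $\sum_{j<n}|f^j(T)|\le L$, or that $f^n|T$ has negative Schwarzian derivative. Then $f^n|J$ has distortion at most $C$ and $J$ is $\tau'$-well inside $T$, where $C$ and $\tau'$ depend only on $f,\tau,L$.
\item \textup{(Ma\~n\'e, see \cite[\S III.5]{dMvS})} Suppose that $f$ has no neutral periodic point, and let $V$ be a neighborhood of the critical points and attracting cycles. Then there is $k$ such that $|Df^k(x)|\ge4$ whenever $x,\dots,f^{k-1}(x)\notin V$.
\item \textup{(\cite{Koz}, \cite[Theorem C]{vSV})} Each critical point outside the basins of the periodic attractors has a neighborhood $U$ such that $f^{n+1}$ has negative Schwarzian derivative at every $x\in f^{-n}(U)$ with $Df^{n+1}(x)\ne0$.
\item \textup{(\cite{Blo})} For a residual set of points $x$, the set $\omega(x)$ is a periodic orbit, a transitive cycle or a solenoid. A solenoid is a minimal set containing a turning point.
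\end{enumerate}
\end{lemma}

If $f$ has no neutral periodic point, then it has finitely many periodic points of each period. By (ii) it then has finitely many attracting cycles.

\subsection{Measures with piecewise constant Jacobian}
The next lemma is a weighted version of the construction of Milnor and Thurston~\cite{MilThu}.

\begin{lemma}\label{l:measure}
Let $A$ be a transitive cycle. Let $O$ be a finite union of closed intervals, disjoint from some compact invariant set $\Lambda\subset A$ of positive entropy. For every large $\sigma$ there is a non-atomic probability measure with support $A$ whose Jacobian equals $\sigma$ on $A\cap O$ and is constant on $A\setminus O$.
\end{lemma}

\begin{proof}
An \emph{$n$-cylinder} is a maximal open interval $Z\subset A$ such that $Z,\dots,f^{n-1}(Z)$ avoid $\partial A$, $\partial O$ and the turning points. Put $w=1/\sigma$ on $O$ and $w=t$ elsewhere, and give $Z$ the weight $\prod_{j<n}w(f^j(Z))$. Let $a_n(E)$ be the total weight of the $n$-cylinders meeting $E$.

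The sequence $a_n(A)$ is submultiplicative, and $\gamma(t)=\lim a_n(A)^{1/n}$ is continuous because $\gamma(t)\le\gamma(t')\le(t'/t)\gamma(t)$ for $t<t'$. If $\sigma$ exceeds the number of $1$-cylinders, then $\gamma(1/\sigma)<1$. The number of $n$-cylinders meeting $\Lambda$ grows exponentially, so $\gamma(1)>1$. Fix $t\in(1/\sigma,1)$ with $\gamma(t)=1$. Then $a_n(A)\ge1$ for all $n$.

For a closed interval $E\subset A$ put
$$m(E)=\lim_{z\uparrow1}\frac{\sum_n a_n(E)z^n}{\sum_n a_n(A)z^n},$$
with the limit taken along a fixed ultrafilter. The denominator tends to infinity, while a single $n$-cylinder has weight at most $t^n$. Hence $m$ is additive on adjacent intervals.

If $E$ lies in the closure of a $1$-cylinder $Z$, then $a_{n+1}(E)=w(Z)a_n(f(E))$, so $m(E)=w(Z)m(f(E))$. In particular, closures of $n$-cylinders have mass at most $t^n$. Thus $m$ extends to a non-atomic probability measure with Jacobian $1/w$. By transitivity, the images of any interval in $A$ cover $A$ up to a finite set. So no interval in $A$ has mass zero.
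\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:model}]
Distinct transitive cycles have disjoint interiors, and each has a turning point in its interior. So there are finitely many of them, say $A_1,\dots,A_q$.

We claim that a recurrent endpoint $e$ of a component of $A_i$ is periodic. Indeed, $e$ has a backward orbit in $\omega(e)\subset A_i$, and this orbit consists of recurrent points. A preimage in $A_i$ of an endpoint is an endpoint or a turning point. No turning point is recurrent, so the backward orbit stays in a finite set. This proves the claim.

Let $P$ be the union of the orbits of the periodic endpoints. A transitive cycle has positive entropy, so some iterate has a horseshoe in it (see~\cite{ALM}). Passing to a subshift of the horseshoe, we find a compact invariant set $\Lambda_i\subset A_i\setminus P$ of positive entropy.

By Lemma~\ref{l:facts}(i), every interval contains a preimage of a turning point or a non-periodic point asymptotic to a periodic orbit. Hence non-recurrent points are dense. So $P$ has a neighborhood $O$ which is a finite union of closed intervals, has non-recurrent boundary points, and misses the sets $\Lambda_i$ and the attracting cycles. Choose $\sigma$ larger than the number of laps and so large that Lemma~\ref{l:measure} gives a measure on each $A_i$.

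Near an attracting point of period $k$, the map $f^k$ is topologically conjugate to $x\mapsto\pm2^{-k}x$. Therefore the attracting cycles have a small forward invariant neighborhood $\cU$, made of finitely many closed intervals, which is the support of a finite non-atomic measure with Jacobian $1/2$.

Let $m$ be the sum of all these measures on $Y=\cU\cup A_1\cup\dots\cup A_q$. Extend it to $I$ by putting $m(E)=\sigma^{-n}m(f^n(E))$ whenever $f^n$ is injective on $E$ and all points of $E$ first enter $Y$ at time $n$. Points that never enter $Y$ get no mass. By the choice of $\sigma$ the measure $m$ is finite, and its Jacobian off $Y$ is $\sigma$. By Lemma~\ref{l:facts}(vi), a dense set of points enters the interior of $Y$. So $m$ has full support.

Thus $h(x)=m([0,x])/m(I)$ is a homeomorphism and $h\circ f\circ h^{-1}$ is piecewise affine. The Jacobian equals $\sigma$ on all of $O$. Hence each break point corresponds to a turning point or to a point of $\partial O$, $\partial\cU$ or $\partial A_i\setminus P$. None of these is recurrent.
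\end{proof}

\section{Non-recurrence and quasi-symmetry}

We prove the following proposition after two lemmas.

\begin{proposition}\label{p:qs}
Let $f\in\sA$ satisfy statement \textup{(1)} of Theorem~\ref{t:main}, and let $h_0$ conjugate $f$ to a piecewise affine map $g$ without recurrent break points. Then some conjugacy from $f$ to $g$ is quasi-symmetric. If $f$ has no attracting cycle, then $h_0$ itself is quasi-symmetric.
\end{proposition}

Throughout this section $f,g,h_0$ are as in the proposition. Let $\Omega$ be the union of the basins of the attracting cycles, and put $\cJ=I\setminus\Omega$.

\begin{lemma}\label{l:basins}
There are a conjugacy $h$ from $f$ to $g$, equal to $h_0$ on $\cJ$, and a forward invariant neighborhood $\cU$ of the attracting cycles, such that $h$ is quasi-symmetric on each of the finitely many components of $\cU$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the forward orbits of the endpoints of the laps of $f$. Let $p$ be an attracting point of period $k$. Its orbit contains no critical point, and the orbit of $h_0(p)$ contains no break point. So $p$ has a small closed neighborhood $U$, with $U,\dots,f^{k-1}(U)$ disjoint, such that $F=f^k$ maps $U$ into itself by a contracting diffeomorphism and $G=g^k$ is an affine contraction of $h_0(U)$.

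The set $Z\cap U$ consists of finitely many forward $F$-orbits. Hence only finitely many points of $\Delta=\overline{U\setminus F(U)}$ have an $F$-iterate in $Z$. On $\Delta$, let $h_1$ be the piecewise affine interpolation of $h_0$ at these points and at the endpoints of the components of $\Delta$. Extend $h_1$ to $U$ by $h_1\circ F=G\circ h_1$. By bounded distortion, $|Dh_1(x)|\asymp|x-p|^\beta$ for some $\beta>-1$. So $h_1$ is quasi-symmetric.

The increasing homeomorphism $\xi=h_0^{-1}\circ h_1$ of $U$ commutes with $F$ and fixes $Z\cap U$. Transport it to $f(U),\dots,f^{k-1}(U)$, and do the same for every attracting cycle. This defines $\cU$, and $\xi$ on $\cU$.

Extend $\xi$ inductively to $f^{-n}(\cU)$ by the formula $\xi=(f|L)^{-1}\circ\xi\circ f$ on each lap $L$. At each stage $\xi$ is increasing, preserves every component of its domain, and fixes the points of $Z$. Since $Z$ contains the endpoints of $f(L)$, the next stage is well defined. Put $\xi=\mathrm{id}$ on $\cJ$. Then $\xi$ is an increasing bijection of $I$ commuting with $f$, and $h=h_0\circ\xi$ is as required.
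\end{proof}

\begin{lemma}\label{l:halves}
For every small $\kappa>0$ there are $\delta,\eta>0$ with the following property. Let $T\subset I$ be an interval with $f^n(T)\subset B(y,\delta)$ for some $y\in\cJ$. Then $|f^j(T)|<\kappa$ for $j\le n$, and $|f^n(J)|\ge\eta|f^n(T)|$ for each half $J$ of $T$.
\end{lemma}

\begin{proof}
In this proof, balls and pull-backs refer to an extension of $f$ to a larger interval. Let $V$ be a union of small balls around the critical points and attracting periodic points in $I$. We require that a ball centered in $\Omega$ meet $I$ in a relatively compact subset of $\Omega$, and that the double of a ball centered in $\cJ$ satisfy Lemma~\ref{l:facts}(v). Let $k$ be given by Lemma~\ref{l:facts}(iv).

Take $\kappa$ smaller than the radii of these balls and than the distance from each $c\in\Crit(f)$ to the orbit of $f(c)$. We may also assume that $Df^k$ varies by less than $2$ on intervals of length $\kappa$, and that the extension is defined and has no further critical point within distance $\kappa$ of $I$.

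If $\delta$ is small, all pull-backs of balls $B(y,2\delta)$ with $y\in\cJ$ are shorter than $\kappa$. Otherwise a sequence of iterates of some interval $W$ would shrink to a point of $\cJ$. By Lemma~\ref{l:facts}(i), every point of $W$ would be asymptotic to a periodic orbit in $\cJ$. This is impossible, as these orbits are repelling. We also take $\delta$ so small that no point of $I$ in a ball of $V$ centered in $\Omega$ ever comes within $\delta$ of $\cJ$.

Let $W_j\supset W_j'\supset f^j(T)$ be the pull-backs of $B(y,2\delta)$ and $B(y,\delta)$ by $f^{n-j}$, and fix $x\in T$. By the choice of $\kappa$, each critical point lies in at most one $W_j$. Split each run of the remaining indices just after its last $j$ with $f^j(x)\in V$. The first part of the run gives a diffeomorphism with negative Schwarzian derivative. Along the second part $|W_{j+k}|\ge2|W_j|$, so the lengths have bounded sum.

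Thus $f^n|W_0$ is a composition of boundedly many maps, each of which is either $f$ or a diffeomorphism covered by Lemma~\ref{l:facts}(iii). Going backwards, that lemma and~\eqref{e:nonflat} show that $W_j'$ is uniformly well inside $W_j$ at each stage of the composition. So the diffeomorphisms have bounded distortion on the intervals $W_j'$. Going forwards, the lower bound in~\eqref{e:nonflat} gives $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:qs}]
Let $h$ be given by Lemma~\ref{l:basins}. Take $\kappa$ smaller than the distance from $x$ to the orbit of $f(x)$, for every $x$ such that $h(x)$ is a break point. Let $\delta$ be given by Lemma~\ref{l:halves}, and smaller than the distance from $\cJ$ to the attracting cycles. We must bound $|h(J)|/|h(T)|$ from below when $J$ is a half of an interval $T$.

Let $n\ge0$ be the first time at which $f^n(T)$ lies in no ball $B(y,\delta)$ with $y\in\cJ$. Before time $n$ the iterates of $T$ are shorter than $\kappa$, so those of $h(T)$ contain each break point at most once. It follows that $n$ is finite. Otherwise all iterates would be injective on some image of $T$, and Lemma~\ref{l:facts}(i) would give a point of $T$ asymptotic to an attracting cycle.

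By Lemma~\ref{l:halves}, \eqref{e:nonflat} and~\eqref{e:affine}, there is a uniform $\eta'>0$ such that
$$\frac{|f^n(J)|}{|f^n(T)|}\ge\eta',\qquad\frac{|h(J)|}{|h(T)|}\asymp\frac{|h(f^n(J))|}{|h(f^n(T))|}.$$
If $|f^n(T)|\ge\delta/2$, the last ratio is bounded below by uniform continuity of $h^{-1}$. Otherwise $f^n(T)$ is at distance at least $\delta/2$ from $\cJ$, so a bounded number of further iterates maps it into $\cU$. The two estimates persist along these iterates with worse constants, and we conclude by the quasi-symmetry of $h$ on $\cU$.
\end{proof}

\section{Quasi-symmetry implies expansion}\label{s:expansion}

In this section $h$ is a quasi-symmetric conjugacy from $f\in\sA$ to an arbitrary piecewise affine map $g$.

\begin{proposition}\label{p:expansion}
The map $f$ has no neutral periodic point and no periodic critical point. Moreover, let $b$ be a recurrent non-periodic point of $g$, and put $X=\omega(b)$. Then there are $C,\delta>0$ and $\lambda>1$ such that
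\begin{equation}\label{e:shrink}
|W|\le C\lambda^{-n}|V|
\end{equation}
whenever $V$ is an interval with $|V|\le\delta$ and $W$ is a pull-back of $V$ by $g^n$ that meets $X$.
\end{proposition}

We treat periodic orbits first and then non-atomic measures.

\subsection{Periodic orbits}

\begin{lemma}\label{l:periodic}
The map $f$ has no periodic critical point and no neutral periodic point. If $f^k(p)=p$ and $a$ is a one-sided slope of $g^{2k}$ at $h(p)$, then $a\ne1$ and
$$\alpha\le\frac{\log Df^{2k}(p)}{\log a}\le\frac1\alpha.$$
\end{lemma}

\begin{proof}
A periodic critical orbit attracts nearby points faster than exponentially. A periodic orbit of $g$ cannot do so, and $h$ is H\"older continuous. So there is no periodic critical point, and $g^{2k}$ preserves each side of $h(p)$.

Suppose that $a\ne1$. On the corresponding side, forward or backward orbits of $g^{2k}$ tend to $h(p)$ at the exponential rate $|\log a|$. Their preimages under $h$ tend to $p$ at the rate $|\log Df^{2k}(p)|$, and~\eqref{e:qs} gives the inequality. If $a=1$, then $Df^{2k}(p)=1$.

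Consequently, $f^{2k}$ is the identity near each of its fixed points of multiplier $1$. The set of these points is therefore open and closed. It is empty because $f$ is not injective.
\end{proof}

\subsection{Gaps}
For $E\subset I$ put $v(E)=\int_E|Dg|$. A \emph{gap} of a compact set $P\subset I$ is a bounded component of $\R\setminus P$. Given $t>0$, cut $P$ into \emph{blocks} along its gaps $G$ with $v(G)>t$, and cut $g(P)$ into blocks along its gaps $H$ with $|H|>t$. Let $e_P(t)$ be the number of blocks of $P$ minus the number of blocks of $g(P)$.

Each block of $P$ is mapped into a single block of $g(P)$. Otherwise the endpoints of some gap $G$ with $v(G)\le t$ would be mapped to opposite sides of a gap longer than $t$. Hence $e_P(t)\ge0$, with equality exactly when distinct blocks are mapped into distinct blocks.

\begin{lemma}\label{l:gaps}
Let $\mu$ be a non-atomic ergodic $g$-invariant probability measure with $\int\log|Dg|\,d\mu\le0$. Then its support $K$ is a Cantor set and
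\begin{equation}\label{e:finite}
\int_0^\infty e_K(t)\,\frac{dt}{t}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $P$, let $\Phi(P)\le0$ be the sum of $\log|G|$ over its gaps. Suppose that $P$ contains no break point and that $g$ is injective on $P$. Then $P$ and $g(P)$ have equally many gaps, so
\begin{equation}\label{e:excess}
\begin{split}
0\le\int_0^\infty e_P(t)\,\frac{dt}{t}&=\sum_G\log v(G)-\Phi(g(P))\\
&\le C+\sum_{x\in P}\log|Dg(x)|+\Phi(P)-\Phi(g(P)).
\end{split}
\end{equation}
Here $C$ depends only on $g$, because $v(G)=|Dg(x)|\,|G|$ for every gap $G=(x,y)$ without a break point.

Let $x_1,x_2,\dots$ be independent random points with law $\mu$, and put $P_n=\{x_1,\dots,x_n\}$. Almost surely~\eqref{e:excess} applies to $P_n$. The variables $\Phi(P_n)$ and $\Phi(g(P_n))$ have the same law, and by~\eqref{e:excess} their difference is bounded below for fixed $n$. Replacing $\Phi$ by $\max\{\Phi,-M\}$ and letting $M\to\infty$, Fatou's lemma shows that this difference has expectation at most $0$.

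So the expectation of $\int e_{P_n}\,dt/t$ is at most $C$. By Fatou's lemma again, there is a sequence $(x_n)$, dense in $K$, for which
$$L:=\liminf_{n\to\infty}\int_0^\infty e_{P_n}(t)\,\frac{dt}{t}<\infty.$$
Both $P_n$ and $g(P_n)$ tend to $K=g(K)$ in the Hausdorff metric. Thus $e_{P_n}(t)\to e_K(t)$ for all but countably many $t$, which proves~\eqref{e:finite}.

For $\eps>0$, the quantity $|P|+\sum_G\min\{|G|,\eps\}$ equals the measure of $P+[0,\eps]$ minus $\eps$. So it depends continuously on the compact set $P$, and the same holds with $v$ in place of length. Therefore
$$\eps L\ge\lim_{n\to\infty}\int_0^\eps e_{P_n}\,dt=v(K)-|K|+\int_0^\eps e_K\,dt\ge v(K)-|K|.$$
Letting $\eps\to0$ gives $v(K)\le|g(K)|$. Hence the interior of $K$ contains no turning point.

If $K$ contained an interval, all iterates of $g$ would thus be injective on it. By Lemma~\ref{l:facts}(i), its points would be asymptotic to periodic orbits. This is impossible, since $\mu$-almost every point is recurrent and non-periodic. As $\mu$ has no atoms, $K$ is a Cantor set.
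\end{proof}

\begin{lemma}\label{l:exponent}
Every non-atomic ergodic $g$-invariant probability measure $\mu$ satisfies $\int\log|Dg|\,d\mu>0$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{l:gaps}. Call $t$ \emph{balanced} if $e_K(t)=0$. Since $e_K$ takes integer values, \eqref{e:finite} gives $t_0>0$ such that $(0.9u,u)$ contains a balanced number for every $u\le t_0$. Call a gap $G$ of $K$ \emph{small} if $v(G)\le t_0$ and $G$ contains no break point. Let $q$ be the finite number of other gaps.

Let $G$ be small, and let $\pi(G)$ be the longest gap of $K$ in $g(G)$. If $t<v(G)$ is balanced, then the endpoints of $G$ are mapped into distinct blocks, so $|\pi(G)|>t$. Consequently $|\pi(G)|>0.9\,v(G)$, and $[\,|\pi(G)|,v(G))$ contains no balanced number.

The map $\pi$ is injective. Indeed, suppose that $\pi(G)=\pi(G')=H$ with $G\ne G'$, and choose a balanced $t\in(0.9|H|,|H|)$. The endpoints of $G$ and $G'$ lie in at least three blocks. Their images are within $|H|/9$ of $\partial H$, so they lie in at most two blocks. This contradicts $e_K(t)=0$.

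Let $\cG$ be the set of gaps outside the range of $\pi$. For all small $t$,
$$e_K(t)=q-\#\{H\in\cG:|H|>t\}+\#\{G:|\pi(G)|\le t<v(G)\}.$$
Letting $t\to0$ through balanced numbers gives $\#\cG=q$. Integrating the identity against $dt/t$ then gives
\begin{equation}\label{e:product}
\prod_{G\text{ small}}\frac{v(G)}{|\pi(G)|}<\infty.
\end{equation}

Suppose that $\pi$ has an infinite orbit $G_0,G_1,\dots$ of distinct gaps. The points $x$ with $g^j(x)\in G_j$ for $0\le j\le n$ form an interval of length $|G_0|\prod_{j<n}|G_{j+1}|/v(G_j)$. By~\eqref{e:product}, some interval $W$ satisfies $g^j(W)\subset G_j$ for all $j$. By Lemma~\ref{l:facts}(i) and Lemma~\ref{l:periodic}, a point of $W$ is asymptotic to an attracting cycle, which must lie in $K$. This is impossible for the support of a non-atomic invariant measure.

So every orbit of $\pi$ is periodic or ends at one of the $q$ gaps that are not small. By injectivity, the $q$ orbits starting in $\cG$ account for all of these gaps. Hence all but finitely many gaps are periodic, and $\pi$ has infinitely many cycles.

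For a cycle $G_0,\dots,G_{k-1}$, the map $g^k$ sends a subinterval of $G_0$ affinely onto $G_0$, with slope $\pm\prod_jv(G_j)/|\pi(G_j)|$. This branch has a fixed point in $\overline{G_0}$. By~\eqref{e:product} and Lemma~\ref{l:periodic}, $f$ has infinitely many periodic orbits whose multipliers tend to $1$ in absolute value. Their periods tend to infinity, contradicting Lemma~\ref{l:facts}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:expansion}]
The first assertion is part of Lemma~\ref{l:periodic}. The set $X$ contains no attracting cycle, so by the same lemma its periodic points are repelling on each side.

Let $\varphi_n(x)$ be the logarithm of the smaller one-sided value of $|Dg^n|$ at $x$. This function is lower semi-continuous. Let $p$ be a common multiple of twice the periods of the periodic break points. By the preceding paragraph and Lemma~\ref{l:exponent}, $\int\varphi_p\,d\mu>0$ for every ergodic probability measure $\mu$ on $X$, and hence for every invariant one.

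Suppose that for each $n$ there is $x_n\in X$ with $\varphi_n(x_n)<\log4$. By the chain rule,
$$\sum_{j<n}\varphi_p(g^j(x_n))\le p\,\varphi_n(x_n)+C\le C'.$$
A limit $\mu$ of the empirical measures of these orbit segments then satisfies $\int\varphi_p\,d\mu\le0$, a contradiction. So there is $k$ such that $|Dg^k|\ge4$ on a neighborhood of $X$.

Choose $\delta$ so that each interval of length at most $\delta$ meeting $X$ lies in this neighborhood and contains at most one turning point of $g^k$. Then $|g^k(J)|\ge2\min\{|J|,\delta\}$ for every interval $J$ meeting $X$. Iterating this inequality gives~\eqref{e:shrink}.
\end{proof}

\section{Quasi-symmetry and recurrent critical points}

It remains to prove the following proposition and Theorem~\ref{t:doubling}.

\begin{proposition}\label{p:recurrence}
Let $h$ be a quasi-symmetric conjugacy from $f\in\sA$ to a piecewise affine map $g$, and let $c\in\Crit(f)$ be recurrent. Then $g$ has a recurrent break point $s\notin h(\Crit(f))$ with $\omega(s)=h(\omega(c))$.
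\end{proposition}

\subsection{Pull-backs of minimal length}
Put $b=h(c)$ and $X=\omega(b)$. By Proposition~\ref{p:expansion}, $b$ is not periodic and~\eqref{e:shrink} holds. Let $\Sigma$ consist of the break points, the points of $h(\Crit(f))$ and the endpoints of $I$. Put
$$S=\{s\in\Sigma\cap X:\omega(s)=X\}.$$
This set contains $b$ and no periodic point.

Given $r>0$, consider triples $(x,n,s)$ with $x\in X$, $s\in S$ and $g^n(x)\in B(s,r)$. For $\rho\ge r$ and $0\le j\le n$, let $W_j(\rho)$ be the pull-back of $B(s,\rho)\cap I$ by $g^{n-j}$ that contains $g^j(x)$.

\begin{lemma}\label{l:chain}
Let $N\ge1$ and $R\ge2$. For every sufficiently small $r$ there is a triple with the following properties.
\begin{enumerate}[(i)]
\item $W_j(r)$ meets $S$ for at least $N$ indices $j<n$.
\item $W_j(2Rr)\cap\Sigma\subset S$ for all $j$.
\item $W_j(2Rr)$ meets $\Sigma$ for at most $N+\#S$ indices $j<n$.
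\end{enumerate}
\end{lemma}

\begin{proof}
Start with $B(b,r)$, and pull back $N$ times in succession along a return of $b$ to the current interval. This gives a triple satisfying (i). Among all such triples, choose one with $n$ minimal.

A point of $\Sigma\setminus S$ either lies outside $X$ or has an orbit whose closure misses $S$. By~\eqref{e:shrink}, it belongs to no $W_j(2Rr)$ when $r$ is small. This proves (ii).

By~\eqref{e:shrink} there is $k\ge1$, depending on $R$ but not on $r$, such that $|W_j(2Rr)|<r$ for $j\le n-k$. Let $i\le n-k$ be the largest index, if any, for which $W_i(2Rr)$ contains a point $s'\in S$. Then $W_i(2Rr)\subset B(s',r)$. By minimality the triple $(x,i,s')$ fails (i), so $W_j(2Rr)$ meets $S$ for fewer than $N$ indices $j<i$. Thus at most $N$ indices $j\le n-k$ are counted in (iii).

If $n-k<j<n$ and $s'\in S\cap W_j(2Rr)$, then $g^{n-j}(s')=s$, provided $r$ is small. As $s$ is not periodic, this happens at most once for each $s'$.
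\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:recurrence}]
Suppose that the conclusion fails, so that $S\subset h(\Crit(f))\cup\partial I$. Fix $N$ with
\begin{equation}\label{e:N}
\ell_{\min}^{(N-2)/3}>\alpha^{-2}.
\end{equation}
Let $R\ge2$ be arbitrary, and apply Lemma~\ref{l:chain} with $r$ very small. Constants below may depend on $N$, but not on $R$ or $r$.

We first count critical points. If $W_j(\rho)$ contains no turning point and no endpoint of $I$, then $g$ maps it bijectively onto $W_{j+1}(\rho)$, and the latter contains no endpoint of $I$. So if $W_{j+1}(r)$ contains an endpoint, then $W_j(r)$ contains an endpoint or a turning point. Three consecutive intervals cannot all contain endpoints, because $r$ is small and no point of $S$ is periodic. Hence $W_j(r)$ meets $h(\Crit(f))$ for a number $m\ge(N-2)/3$ of indices $j<n$.

Put $J_j=W_j(2r)$, $\hJ_j=W_j(Rr)$ and $T_j=W_j(2Rr)$. By Lemma~\ref{l:chain}(iii) and~\eqref{e:affine}, there are numbers $D_j$ such that $|g^{n-j}(A)|\asymp D_j|A|$ for intervals $A\subset T_j$. The image $g^{n-j}(W_j(\rho))$ meets $B(s,r)$ and reaches distance $\rho$ from $s$. Therefore, for $2r\le\rho\le2Rr$,
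\begin{equation}\label{e:sizes}
|W_j(\rho)|\asymp\rho/D_j,\qquad|g(W_j(\rho))|\asymp|W_{j+1}(\rho)|.
\end{equation}
In particular $|J_j|/|\hJ_j|\asymp1/R$. By~\eqref{e:qs}, the ratios $t_j=|h^{-1}(J_j)|/|h^{-1}(\hJ_j)|$ satisfy
\begin{equation}\label{e:ratio}
C^{-1}R^{-1/\alpha}\le t_j\le CR^{-\alpha}\qquad(0\le j\le n).
\end{equation}

By~\eqref{e:sizes} and~\eqref{e:qs}, $t_{j+1}\asymp|f(h^{-1}(J_j))|/|f(h^{-1}(\hJ_j))|$. So non-flatness gives
\begin{equation}\label{e:step}
t_{j+1}\le Ct_j,\qquad\text{and}\qquad t_{j+1}\le Ct_j^{\ell_{\min}}\ \text{ if }J_j\cap h(\Crit(f))\ne\emptyset.
\end{equation}
We use~\eqref{e:step} only for the boundedly many indices at which $T_j$ meets $\Sigma$.

Now suppose that $T_i,\dots,T_{j-1}$ miss $\Sigma$, where $i<j$. Then $g^{j-i}$ maps $J_i,\hJ_i,T_i$ bijectively onto $J_j,\hJ_j,T_j$, and $f^{j-i}$ is a diffeomorphism on $h^{-1}(T_i)$. Since $T_j$ contains no endpoint of $I$, the set $T_j\setminus\hJ_j$ has two components. The image of each under $g^{n-j}$ has length at least $Rr$, so each has length comparable to $|T_j|$.

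By~\eqref{e:qs}, $h^{-1}(\hJ_j)$ is therefore uniformly well inside $h^{-1}(T_j)$. Also $\sum_l|h^{-1}(T_l)|$ is bounded, by~\eqref{e:shrink} and~\eqref{e:qs}. So Lemma~\ref{l:facts}(iii) gives $t_j\le Ct_i$.

Combining these boundedly many inequalities, we get $t_n\le Ct_0^{\ell_{\min}^m}$. By~\eqref{e:ratio},
$$R^{-1/\alpha}\le CR^{-\alpha\ell_{\min}^m}.$$
For large $R$ this contradicts~\eqref{e:N}.
\end{proof}

\subsection{Doubling measures}\label{ss:doubling}

\begin{proof}[Proof of Theorem~\ref{t:doubling}]
By exactness $\mu$ has full support, so $h(x)=\mu([0,x])$ is a homeomorphism. It is quasi-symmetric exactly when $\mu$ is doubling; see~\cite[\S2.2]{Li}. The map $g=h\circ f\circ h^{-1}$ is $C^1$ on each lap, with $|Dg|=e^{\psi\circ h^{-1}}>1$. The last paragraph of the proof of Proposition~\ref{p:expansion} gives~\eqref{e:shrink} for $g$, with $X=I$.

Each of the two conditions in the theorem implies that $f$ has exponential shrinking. If $\mu$ is doubling, this follows from the H\"older continuity of $h^{-1}$. If statement (1) of Theorem~\ref{t:main} holds, it follows from Theorems~\ref{t:main} and~\ref{t:general}(b).

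We may thus assume exponential shrinking. Then all periodic points of $f$ are hyperbolic and repelling. Moreover, $\sum_{j<n}\psi\circ f^j$ has bounded oscillation on each interval whose image under $f^n$ is short. Hence~\eqref{e:affine} holds for $g$ whenever $g^n(T)$ is short, if we regard the turning points as its break points.

The proof of Proposition~\ref{p:recurrence} uses that $g$ is piecewise affine only through this estimate, through~\eqref{e:shrink}, and through the absence of periodic critical points. So if $h$ is quasi-symmetric, then $f$ has no recurrent critical point. Conversely, when $\Omega=\emptyset$ the proof of Proposition~\ref{p:qs} uses only the same instance of~\eqref{e:affine}. So statement (1) implies that $h$ is quasi-symmetric.
\end{proof}

\end{document}
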